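\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MR}{\mathbb{R}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\tCE}{\widetilde{\mathcal{E}}}
\newcommand{\tCH}{\widetilde{\mathcal{H}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\operatorname{vol}}

\title{Generating spherical Hecke algebras by intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"onnenbeck showed that in type $C_n$ the action of a spherical Hecke algebra on algebraic modular forms can be recovered from $n$ intertwining operators. We show that intertwining operators yield the full Hecke algebra in every type and that two of them suffice in type $C_n$. For split groups we determine the least $\delta$ such that correspondences of size $O(q^\delta)$ between parahoric levels generate the Hecke algebra, except that in type $E_8$ we only show $\delta\in\{83,84\}$. For $\Sp_{2n}$ the exponent drops from about $2n^2/3$ to the optimal value $4n-5$.
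\end{abstract}

\section{Introduction}
Counting the Kneser neighbours of a definite lattice according to their isometry classes produces the matrix of a Hecke operator. Gross's theory of algebraic modular forms \cite{Gross} extends this to reductive groups that are compact at infinity, and it has been turned into algorithms by Lansky and Pollack \cite{LP}, Greenberg and Voight \cite{GV} and others. These algorithms split a double coset into left cosets and solve an isometry problem for each of them. The number of left cosets is the main obstacle. At a prime of norm $q$ the largest standard generator of the spherical Hecke algebra has about $q^{n(n+1)}$ left cosets for $\Sp_{2n}$ and about $q^{270}$ for $E_8$.

Sch\"onnenbeck \cite{Sch} proposed to compute instead the intertwining operators between a hyperspecial level $K_0$ and the adjacent maximal parahoric levels $K_1,\dots,K_n$. Going from $K_0$ to $K_i$ and back gives a Hecke operator, called an Eichler element. His main theorem describes the algebra generated by these elements for split simply connected groups. In type $C_n$ it is the full Hecke algebra, and the largest intertwining operator involves about $q^{2n^2/3}$ cosets. In general it is much smaller: in types $G_2$, $F_4$ and $E_8$ it has only one, two and two generators. The same elements appear as atomic Hecke functions in the work of Li, Rapoport and Zhang \cite{LRZ}, who prove that they generate the spherical Hecke algebra of an unramified unitary group and ask how large an algebra the intertwining functions generate. (A paper by G\"ortz, He and Rapoport on integral Hecke correspondences is announced in \cite{HL}; we have not seen it.)

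In this article we compose intertwining operators along longer chains of levels. We first show that chains of maximal parahoric subgroups span the full spherical Hecke algebra in every type, over $\MZ$, and without assuming the group to be split (Theorem \ref{alltypes}). For $\Sp_{2n}$ the two operators linking $K_0$ to $K_1$ and $K_1$ to $K_2$, together with their adjoints, already suffice over $\MQ$ (Theorem \ref{symplectic}). Our main result, Theorem \ref{main}, gives the least exponent $\delta$ for which the Hecke algebra of a split group can be obtained from Hecke operators between parahoric levels that cost $O(q^\delta)$ each. For example, $\delta=4n-5$ in type $C_n$ and $\delta=18$ in type $F_4$. One case is not completely settled: in type $E_8$ we prove that $\delta$ is $83$ or $84$.

Several of our tools have a history. Edge paths along fundamental coweights are the one-skeleton galleries of Gaussent and Littelmann \cite{GL}. Without the bound on the cost, Proposition \ref{chains} is the known generation of the Schur algebroid by inclusions and traces, see Williamson \cite{Wil}. Following a geodesic by a local rule on edges, as in Lemma \ref{geodesic}, is the geodesic flow used for zeta functions and Ramanujan complexes \cite{KL,LLP,KY}. Lemma \ref{newton} rests on the Hall--Littlewood form of Newton's identities.

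Section \ref{levels} sets up Hecke operators between parahoric levels and their cost. Section \ref{cosets} contains the facts about products of double cosets that we need. The theorems are proved in Section \ref{results}, and Section \ref{comparison} compares the resulting costs with those of the earlier methods.

\section{Algebraic modular forms of parahoric level}\label{levels}
\subsection{The building}
Let $F$ be a non-archimedean local field with residue field of order $q$, let $\GG$ be a simply connected almost simple group over $F$, and put $G=\GG(F)$. Except in Theorem \ref{alltypes} we assume that $\GG$ is split, of rank $n$. Let $\Phi$ be the root system, $N$ the number of positive roots, $W$ the Weyl group and $W_{af}$ the affine Weyl group. The simple roots $\alpha_i$ are numbered as in \cite{Bou} and $\omega_1,\dots,\omega_n$ are the fundamental coweights. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive coroots. The \emph{norm} of a vector is its squared length. In the exceptional types the short coroots have norm $2$.

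Let $\CB$ be the building of $G$ and $\CA$ its standard apartment. The base alcove has the vertices $0$ and $\omega_i/m_i$, of types $0$ and $i$, where $\sum m_i\alpha_i$ is the highest root. We use the following standard facts \cite{AB,Tits}. The space $\CB$ is CAT(0) and $G$ preserves types. Every pair of simplices is $G$-conjugate to a pair in $\CA$, which is unique up to $W_{af}$. For every alcove $\fc\subset\CA$ there is a retraction $\rho_\fc:\CB\to\CA$ which agrees on each closed simplex with an element of $G$ fixing $\fc$.

For $\emptyset\ne R\subset\{0,\dots,n\}$ let $\CB_R=G/P_R$ be the set of simplices whose set of vertex types is $R$. The $P_R$ are the standard parahoric subgroups. We often write $0$, $01$, $012$ for $\{0\}$, $\{0,1\}$, $\{0,1,2\}$. Let $N_R$ be the number of positive roots of the diagram that remains when $R$ is deleted from the extended Dynkin diagram, and put
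\[ c(R)=N-N_R .\]

\subsection{Hecke operators and intertwining operators}
For $x\in\CB_R$ and $y\in\CB_{R'}$ the \emph{double coset operator} $D(x,y)$ is the characteristic function of the $G$-orbit of $(x,y)$ in $\CB_R\times\CB_{R'}$. Let $\CH(R,R')$ be the $\MQ$-span of these functions. They are multiplied like matrices, and $\CH=\CH(0,0)$ is the spherical Hecke algebra.

The \emph{intertwining operator} $[R|R']$ is the characteristic function of the pairs $(x,y)$ for which $x\cup y$ is a simplex. Its transpose is $[R'|R]$. A \emph{chain} is a product
\[ [R_0|R_1|\dots|R_r]=[R_0|R_1][R_1|R_2]\cdots[R_{r-1}|R_r]. \]
Its value at $(x,y)$ is the number of \emph{paths} $x=x_0,x_1,\dots,x_r=y$, where $x_j\in\CB_{R_j}$ and each $x_{j-1}\cup x_j$ is a simplex.

Suppose now that $\GG$ comes from a group over a totally real field $k$ which is compact at infinity, and that $F=k_\fp$. Fix a weight $V$ and a level $K^\fp$ away from $\fp$, and put $K_R=K^\fp P_R$. The space $M(V,K_R)$ of algebraic modular forms consists of the $\GG(k)$-equivariant maps to $V$ from
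\[ \GG(\hat k)/K_R=\GG(\hat k^\fp)/K^\fp\times\CB_R .\]
An element $A\in\CH(R,R')$ maps $M(V,K_{R'})$ to $M(V,K_R)$ by $(Af)(g,x)=\sum_yA(x,y)f(g,y)$, and this is compatible with products. In this way $[R|R']$ becomes the intertwining operator of \cite{Sch} and $[0|i|0]$ becomes the Eichler element $\nu(K_0,K_i)$.

\subsection{The cost of an operator}
We identify a simplex of $\CA$ with its barycentre and put
\[ c(x,y)=\sum_{\alpha\in\Phi}\max\bigl(\lceil\alpha(x)\rceil,\lceil\alpha(y)\rceil\bigr),\qquad
\ell(x,y)=\sum_{\alpha\in\Phi}\max\bigl(0,\lceil\alpha(y)\rceil-\lceil\alpha(x)\rceil\bigr). \]
Both numbers are invariant under $W$ and under translation by coweights, so they are defined for all pairs of simplices of $\CB$. For $x\in\CB_R$ the number $c(x,x)$ counts the positive roots that are not integral at $x$, hence equals $c(R)$. Therefore
\begin{equation}\label{cl}
 c(x,y)=c(R)+\ell(x,y).
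\end{equation}
If $x\cup y$ is a simplex of type $R\cup R'$, then $c(x,y)=c(R\cup R')$.

These numbers measure the work needed to compute $D(x,y)$. An Iwahori subgroup has index $\asymp q^{N_R}$ in $P_R$. The orbit $G_xy$ is the union of boundedly many orbits of the Iwahori subgroup of an alcove $\fc\supset x$. They have $q^{\ell(\fc,y')}$ elements, with $y'\in G_xy$ in $\CA$, and the largest exponent is $\ell(x,y)$. Hence
\[ \vol(P_0)/\vol(G_x\cap G_y)\asymp q^{c(x,y)} .\]
To compute $D(x,y)$ one identifies $[G_x:G_x\cap G_y]$ cosets for each class of level $K_R$. Class numbers agree with masses up to a bounded factor, and masses are inversely proportional to volumes. So the number of identifications is $\asymp hq^{c(x,y)}$, where $h$ is the class number of $K_0$.

\begin{Definition}
An operator is \emph{$d$-accessible} if it is a $\MQ$-linear combination of products of operators $D(x,y)$ with $c(x,y)\le d$. We write $\CE_d$ for the algebra of $d$-accessible elements of $\CH$.
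\end{Definition}

Both the direct method and the method of \cite{Sch} are covered by this definition.

\section{Products of double cosets}\label{cosets}
\subsection{Paths in an apartment}
\begin{Lemma}\label{support}
Let $x,x_0$ be simplices of $\CA$, with $x_0$ of type $R_0$. Then $D(x,x_0)[R_0|\dots|R_r]$ is a combination with positive coefficients of the operators $D(x,x_r)$, where $x_0,\dots,x_r$ runs over the paths of type $R_0,\dots,R_r$ in $\CA$ that start at $x_0$. The transposed statement holds for multiplication by a chain from the left.
\end{Lemma}
\begin{proof}
The product is nonnegative, and $D(x,x_r)$ occurs in it for every such path in $\CB$ and for no other reason. The retraction centred at an alcove containing $x$ moves a path into $\CA$, fixes $x_0$ and preserves the orbit of $(x,x_r)$.
\end{proof}

\begin{Proposition}\label{chains}
The $d$-accessible operators are the linear combinations of the chains $[R_0|\dots|R_r]$ with $c(R_{j-1}\cup R_j)\le d$ for all $j$.
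\end{Proposition}
\begin{proof}
Such chains are $d$-accessible. Conversely let $x,y$ be in $\CA$ with $c(x,y)\le d$. We use induction on the distance between the barycentres, the case $x=y$ being trivial. Let $x=x_0,\dots,x_r=y$ be the open simplices met by the segment from $x$ to $y$, and let $C=[R_0|\dots|R_r]$ be the chain of their types. Of two consecutive simplices one is a face of the other. Each function $\lceil\alpha\rceil$ is monotone along the segment. Hence $c(R_j)\le c(x,y)$ for all $j$, so that $C$ is a chain of the required kind, and $\ell(x,y)=\sum\ell(x_{j-1},x_j)$.

Let $x_0',\dots,x_r'$ be any path of the same type in $\CA$. Then
\[ \ell(x_0',x_r')\le\sum\ell(x'_{j-1},x'_j)=\sum\ell(x_{j-1},x_j)=\ell(x,y), \]
so $c(x_0',x_r')\le d$ by \eqref{cl}. The type-preserving isometries $x_j\to x_j'$ carry our segment to a polygonal line of the same length from $x_0'$ to $x_r'$. If this line is straight, an element of $W_{af}$ that matches the first pieces maps $(x,y)$ to $(x_0',x_r')$. Otherwise $x_0'$ and $x_r'$ are closer than $x$ and $y$. By Lemma \ref{support}, $C$ is thus a positive multiple of $D(x,y)$ plus operators covered by the induction hypothesis.
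\end{proof}

\subsection{Generators of the spherical Hecke algebra}
For a coweight $\lambda$ put $T_\lambda=D(0,\lambda)$. This depends only on $W\lambda$, and the $T_\lambda$ with $\lambda$ dominant and in the coroot lattice form a basis of $\CH$. The adjoint group acts on $\CB$. It preserves $c(x,y)$ and permutes the types through a group $\Omega$ which is simply transitive on the special types. We use it to extend each $T_\lambda$ to an invariant function on pairs of special vertices. Then all the $T_\lambda$ span the spherical Hecke algebra $\tCH\supset\CH$ of the adjoint group. The $d$-accessible operators span a subalgebra $\tCE_d$ of $\tCH$, and $\tCE_d\cap\CH=\CE_d$.

We recall two results from \cite{Mac1}. First, $\tCH$ is commutative, and for dominant $\lambda,\mu$ the difference $T_\lambda T_\mu-T_{\lambda+\mu}$ is a combination of $T_\nu$ with dominant $\nu<\lambda+\mu$. So $\tCH$ is the polynomial ring in the $T_{\omega_i}$, and $\CH$ has transcendence degree $n$. If $\lambda$ is dominant but not fundamental, then $T_\lambda$ is a polynomial in those $T_{\omega_i}$ for which $\omega_i$ has smaller norm than $\lambda$. Secondly, for dominant $\lambda$ the Satake isomorphism maps $T_\lambda$ to a power of $q^{1/2}$ times
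\begin{equation}\label{macdonald}
 S_\lambda=\sum_{\nu\in W\lambda}e^\nu\prod_{\alpha\in\Phi,\ \alpha(\nu)>0}\frac{1-te^{-\alpha^\vee}}{1-e^{-\alpha^\vee}},\qquad t=q^{-1}.
\end{equation}

\begin{Lemma}\label{newton}
Let $i_1,\dots,i_m$ be distinct nodes, $\eta_k=\omega_{i_k}$ and $\eta_0=0$. Suppose that $\alpha_{i_k}^\vee=2\eta_k-\eta_{k-1}-\eta_{k+1}$ for $1\le k<m$. Then $\tCH$ is generated by $T_{\eta_1},T_{2\eta_1},\dots,T_{m\eta_1}$ and the $T_{\omega_j}$ with $j\notin\{i_1,\dots,i_m\}$. In type $C_n$ the algebra $\CH$ is generated by $T_{\omega_1},T_{2\omega_1},\dots,T_{n\omega_1}$.
\end{Lemma}
\begin{proof}
We may extend scalars to $\MR$. Fix $k\le m$ and write $S_{k\eta_1}$ as a combination of the monomials $M_\mu=\prod S_{\omega_j}^{a_j}$, where $\mu=\sum a_j\omega_j\le k\eta_1$. We have $l\eta_1-\eta_l=\sum_{s<l}(l-s)\alpha_{i_s}^\vee$, so $\eta_l$ and $l\eta_1$ have the same coefficient at $\alpha^\vee_{i_l}$. A nonzero dominant coweight has positive coefficients at all simple coroots. Hence $M_\mu$ can contain a factor $S_{\eta_l}$ with $l\ge k$ only if $\mu=\eta_k$. By induction on $k$ it suffices to show that $M_{\eta_k}$ has a nonzero coefficient.

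Divide the identity by $e^{k\eta_1}$ and set $e^{-\alpha_j^\vee}=0$ for $j\notin\{i_1,\dots,i_{k-1}\}$. The monomial $M_\mu$ survives only if $\mu=\sum_{l\le k}b_l\eta_l$ with $\sum lb_l=k$. Formula \eqref{macdonald} turns into the same formula for the subsystem $A_{k-1}$, whose Weyl group permutes the variables $z_l=e^{\eta_l-\eta_{l-1}}$, $1\le l\le k$. Thus $S_{\eta_l}$ becomes the elementary symmetric polynomial $\sigma_l(z)$, and $S_{k\eta_1}$ becomes the Hall--Littlewood polynomial $P_{(k)}(z;t)$. By \cite[III (2.10)]{Mac2},
\[ 1+(1-t)\sum_{r\ge1}P_{(r)}(z;t)u^r=\prod_l\frac{1-tz_lu}{1-z_lu}. \]
Setting $\sigma_1=\dots=\sigma_{k-1}=0$ shows that the coefficient is $(-1)^{k-1}(1-t^k)/(1-t)\neq0$.

In type $C_n$ the dominant elements of the coroot lattice $\MZ^n$ are freely generated by $\eta_k=e_1+\dots+e_k$, $1\le k\le n$, and the same proof applies.
\end{proof}

\section{Chains of intertwining operators}\label{results}
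\subsection{Generalized Eichler elements}
In this subsection $\GG$ is isotropic but need not be split, and $0$ is any special vertex. The walls of $\CA$ are still those of a reduced root system, whose coweights we use. The facts about $\CB$ quoted above and Lemma \ref{support} remain valid.

\begin{Theorem}\label{alltypes}
The chains $[0|i_1|\dots|i_r|0]$ of maximal parahoric subgroups span the $\MZ$-valued Hecke algebra of $P_0$ over $\MZ$. If $\GG$ is split, then $\CE_d=\CH$ for $d=\max_ic(\{0,i\})$.
\end{Theorem}
\begin{proof}
Let $\lambda$ be a dominant vertex of type $0$. Write it as a sum of fundamental coweights and join $0$ to $\lambda$ by the corresponding translates of the segments $[0,\omega_i]$. Each of these starts at a special vertex, so it lies on a line which is an intersection of walls. We obtain a path of vertices $0=x_0,\dots,x_s=\lambda$ with dominant steps $v_j=x_j-x_{j-1}$. In the split case an edge of this path parallel to $\omega_i$ has a type $R$ with $c(R)=c(\{0,i\})$. Let $C$ be the chain of the types of the $x_j$.

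A path of this type in $\CA$ starting at $0$ has steps $w_jv_j$ with $w_j\in W$. Its endpoint is therefore $\le\lambda$, with equality only for the original path. By Lemma \ref{support}, $C=aT_\lambda+\sum_{\mu<\lambda}a_\mu T_\mu$ with integral coefficients and dominant $\mu$. The theorem follows by induction once we know that $a=1$.

Let $y_0,\dots,y_s$ be a path of the given type from $0$ to $\lambda$ in $\CB$, and let $\fc$ be the translate of the base alcove by $\lambda$. Then $\rho_\fc(y_j)=x_j$ for all $j$. Suppose that $y_{j-1}=x_{j-1}$. Some $g\in G$ fixes $\fc$ and $x_{j-1}$ and maps $y_j$ to $x_j$. Since $\fc$ lies in the dominant sector based at $x_{j-1}$, the convex hull of $\fc$ and $x_{j-1}$ meets the interior of the alcove at the tip of this sector. So $g$ fixes that alcove. It has $x_j$ as a vertex, whence $y_j=x_j$. This proves $a=1$.
\end{proof}

\subsection{Symplectic groups}
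\begin{Theorem}\label{symplectic}
In type $C_n$, $n\ge2$, the algebra $\CH$ is spanned by products of the two intertwining operators $[0|1]$, $[1|2]$ and their transposes. In particular $\CE_{4n-5}=\CH$.
\end{Theorem}
\begin{proof}
The vertices of type $j$ in $\CA$ are the points of $(\frac12\MZ)^n$ with exactly $j$ non-integral coordinates. Vertices of types $j$ and $j+1$ are adjacent if they differ by some $\pm\frac12e_i$. Put
\[ X_k=D\bigl(0,(k+\tfrac12)e_1\bigr),\qquad Y_k=D\bigl(0,ke_1+\tfrac12e_2\bigr),\qquad Z_k=D\bigl(0,(k-\tfrac12)e_1+e_2\bigr). \]
We show by induction that $T_{ke_1}$, $X_k$ and $Y_k$ are combinations of products of the given operators. We have $T_0=1$ and $X_0=Y_0=[0|1]$. Let $k\ge1$. By Lemma \ref{support}, $X_{k-1}[1|0]$ is a positive combination of $T_{ke_1}$ and $T_{(k-1)e_1}$, which yields $T_{ke_1}$. The same lemma shows that, modulo the $X_l$ and $Y_l$ with $0\le l<k$,
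\begin{align*}
 T_{ke_1}[0|1]&\equiv a_1X_k+a_2Y_k,\\
 X_{k-1}[1|2|1]&\equiv a_3Y_k+a_4Z_k,\\
 [0|1|0]X_{k-1}&\equiv a_5X_k+a_6Z_k,
\end{align*}
with all $a_i>0$. If $k=1$, then $Y_1=Z_1$ and the first two relations give $Y_1$ and $X_1$. If $k\ge2$, the system can be solved because its determinant $a_1a_3a_6+a_2a_4a_5$ is positive. Lemma \ref{newton} now proves the first assertion. The second follows from $c(01)=2n-1$ and $c(12)=4n-5$.
\end{proof}

\subsection{Turns}
Let $\omega=\omega_i$ be minuscule, or let $\omega$ be $\omega_1$ in type $C_n$ or $\omega_8$ in type $E_8$. For special vertices write $y\to z$ if $T_\omega(y,z)=1$. In the minuscule case the segment $[y,z]$ is an edge. In the other two cases $y\to z$ means that $y$ and $z$ are two of the $q+1$ neighbours of type $0$ of a vertex of type $i$ (up to $\Omega$), and that vertex is the midpoint of $[y,z]$.

A \emph{turn} is an operator $D(x,x')$, where $y'\to y\to z$, the edge $x$ is the last one of $[y',y]$ and $x'$ is the first one of $[y,z]$. Up to the adjoint group, the turns are the orbits of pairs of edges at the origin whose directions lie in $-W\omega$ and $W\omega$.

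\begin{Lemma}\label{geodesic}
Suppose that $c(0i)\le d$ and that all turns are $d$-accessible. Let $a\ge1$ and $\kappa\in W\omega$, with $\langle\kappa,\omega\rangle\ge0$ if $\omega$ is not minuscule. Then $T_\omega$ and $T_{a\omega+\kappa}$ lie in $\tCE_d$.
\end{Lemma}
\begin{proof}
Consider the operator that counts the sequences $y_0\to y_1\to\dots\to y_{a+1}$ with prescribed turns at $y_1,\dots,y_a$. It is a product of turns, of one intertwining operator between a vertex and an edge at each end and, if $\omega$ is not minuscule, of factors $[0i|i|0i]-1$ for crossing the midpoints. So it is $d$-accessible. Without any turn this gives $T_\omega$.

Prescribe opposite edges at $y_1,\dots,y_{a-1}$ and the pair of directions $(-\omega,\kappa)$ at $y_a$. The line from $y_0$ to $y_a$ is locally geodesic, hence geodesic. Choose an apartment containing $y_0$ and the first edge of $[y_a,y_{a+1}]$. We may then assume that $y_0=0$, that $y_a=a\omega$ and that this edge has direction $\kappa$. In the minuscule case $y_{a+1}=a\omega+\kappa$ follows.

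In the other cases the edge ends at $m=a\omega+\kappa/2$. The wall through $m$ orthogonal to $\kappa$ bounds a half-apartment containing $0$ and $a\omega$. Its root group is transitive on the $q$ neighbours of type $0$ of $m$ other than $a\omega$. So we may again assume that $y_{a+1}=a\omega+\kappa$. Our operator is therefore a positive multiple of $T_{a\omega+\kappa}$.
\end{proof}

\begin{Lemma}\label{turns}
The hypotheses of Lemma \ref{geodesic} hold with $d=c(R)$ in the following cases.
\[\begin{array}{l|cccccc}
\text{Type}&A_n\ (n\ge2)&B_n&D_n&E_6&E_7&E_8\\\hline
\omega&\omega_1&\omega_1&\omega_1&\omega_1&\omega_7&\omega_8\\
R&01n&012&012&016&067&078\\
c(R)&2n-1&4n-4&4n-6&24&43&84
\end{array}\]
\end{Lemma}
\begin{proof}
All edges considered in this proof contain the origin.

\emph{Type $A_n$.} There are two turns, since a point is or is not incident with a hyperplane. One is $[0n|01]$, and their sum is $[0n|0|01]$.

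\emph{Types $B_n$, $D_n$, $E_7$.} Let $L=[01|02|01]$, or $L=[07|06|07]$ in type $E_7$. In $\CA$ a path of this type keeps a direction in $W\omega$ or replaces it by a nearest one. The graph of nearest directions is the graph of the cross polytope or the Gosset graph, and $W$ acts distance-transitively on it. By Lemma \ref{support}, $L^k$ is a positive combination of the turns belonging to the distances $\le k$. So every turn is a polynomial in $L$.

\emph{Type $E_6$.} Call the edges of types $01$ and $06$ points and symplecta. Pairs of points form three orbits: equal, collinear and non-collinear. In $\CA$ two collinear points are incident with five common symplecta and two non-collinear points with one. The direction of the latter is the sum of the two given directions, so it is fixed by the stabilizer of the pair. Every common symplecton can be retracted into $\CA$ by this stabilizer, so it is unique in $\CB$ as well. Thus $[01|06|01]$ takes different values on collinear and non-collinear pairs. Together with $1$ and $[01|0|01]$ it spans the three orbit operators. In particular $L=[01|03|01]$ is $24$-accessible.

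The three turns belong to the inner products $\frac23,-\frac13,-\frac43$ of the directions. The operators $[06|01]$, $[06|01]L$ and $[06|0|01]$ are positive combinations of the first, the first two and all three of them.

\emph{Type $E_8$.} Call the edges of types $08$ and $07$ points and lines. The points in $\CA$ are the roots, and the orbit of a pair of points is given by its \emph{position}, the inner product $k\in\{2,1,0,-1,-2\}$. Let $U_k$ be the corresponding turn. Then $U_2=1$, the operator $U_1$ differs from $[08|07|08]$ by a scalar, and $\sum U_k=[08|0|08]$. These three operators are $84$-accessible. Write $U_lU_1=\sum_kn_{k,l}U_k$. For $(x,y)$ in position $k$, the number $n_{k,l}$ counts the points $z\neq y$ collinear with $y$ such that $(x,z)$ is in position $l$. Let
\[ a=\frac{(q^5+1)(q^6-1)}{q-1},\qquad b=\frac{(q^5+1)(q^9+1)(q^{14}-1)}{q-1} \]
be the numbers of $\MF_q$-points of the flag varieties of types $D_6/D_5$ and $E_7/E_6$. We claim that
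\[ n_{-1,1}=1,\quad n_{0,1}=a,\quad n_{0,-1}=q^{18}a,\quad n_{-2,-1}=b,\quad n_{-2,0}=n_{-2,1}=0. \]
Indeed, the $b$ lines through $y$ form the second flag variety. For $k=-1,0,-2$ the stabilizer of $(x,y)$ acts on it through a parabolic subgroup of type $E_6$, $D_6$, $E_7$ respectively. Its orbits correspond to the values $l=\langle x,z\rangle$ on the $56$ roots $z$ with $\langle y,z\rangle=1$. If $l\ne k$, a line in orbit $l$ has one point in position $\max(k,l)$ to $x$ and $q$ points in position $\min(k,l)$. For $k=-1$ the closed orbit $l=1$ is a single line. For $k=0$ the closed orbit $l=1$ has $a$ elements and the open orbit $l=-1$ has $q^{17}a$. For $k=-2$ only $l=-1$ occurs. This proves the claim.

From $U_1^2$ we see that $X=aU_0+U_{-1}$ is $84$-accessible. Modulo $q^2+q+1$ we have $a\equiv0$ and $b\equiv(-q)\cdot2\cdot(-q^2)\equiv2$. The coefficients of $U_0,U_{-1},U_{-2}$ in $X$, $XU_1$ and $\sum U_k$ are therefore congruent to the rows of
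\[ \begin{pmatrix}0&1&0\\0&*&2\\1&1&1\end{pmatrix}. \]
The determinant is congruent to $2$, hence nonzero. So all $U_k$ are $84$-accessible.
\end{proof}

\subsection{The optimal exponent}
\begin{Theorem}\label{main}
Let $\GG$ be split, simply connected and almost simple over $F$, and let $\delta$ be the least integer $d$ with $\CE_d=\CH$. For every $q$ it is given by the following table.
\[\def\arraystretch{1.2}\begin{array}{l|l@{\qquad\qquad}l|l}
\text{Type}&\delta&\text{Type}&\delta\\\hline
A_n,\ n\ge1&\min\bigl(2n-1,\lfloor(n+1)^2/4\rfloor\bigr)&D_4&9\\
B_3&6&E_6&24\\
B_4&11&E_7&43\\
B_n,\ n\ge5&4n-4&E_8&83\text{ or }84\\
C_n,\ n\ge2&4n-5&F_4&18\\
D_n,\ n\ge5&\max\bigl(4n-6,n(n-1)/2\bigr)&G_2&5
\end{array}\]
Moreover $\CH$ is spanned by products of intertwining operators $[R|R']$ with $c(R\cup R')\le\delta$.
\end{Theorem}

The last assertion is Proposition \ref{chains}. We prove the two bounds on $\delta$ separately.

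\begin{proof}[Proof of the upper bound]
Let $d$ be the value in the table, with $d=84$ in type $E_8$, and call an operator accessible if it is $d$-accessible. Theorem \ref{alltypes} settles $G_2$, $D_4$ and the bound $\lfloor(n+1)^2/4\rfloor$ for $A_n$. Theorem \ref{symplectic} settles $C_n$.

\emph{Types $A_n$, $B_n$, $D_n$ with $n\ge5$.} All $T_{k\omega_1}$ are accessible by Lemmas \ref{geodesic} and \ref{turns}. In types $A_n$ and $B_n$ apply Lemma \ref{newton} to the nodes $1,\dots,n$. In type $D_n$ apply it to $1,\dots,n-2$. The remaining generators $T_{\omega_{n-1}}=[0|n-1]$ and $T_{\omega_n}=[0|n]$ are accessible since $c(0n)=n(n-1)/2$.

\emph{Types $B_3$, $B_4$.} For $j\ge2$ the special neighbours of the vertex $\frac12(e_1+\dots+e_j)$ in $\CA$ are the sums of subsets of $\{e_1,\dots,e_j\}$. So $[0|j|0]$ and $[0|j|1]$ are positive combinations of the $T_{\omega_i}$, $0\le i\le j$, with $i$ even and odd respectively, where $\omega_0=0$. Hence $\tCH$ is generated by $[0|1]$, $[0|3|0]$, $[0|3|1]$ in type $B_3$, and by $[0|1]$, $[0|2|0]$, $[0|4|1]$, $[0|4|0]$ in type $B_4$. These are accessible, since $c(01),c(03)$ equal $5,6$ in type $B_3$ and $c(01),c(02),c(04)$ equal $7,11,10$ in type $B_4$.

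\emph{Type $F_4$.} Here $c(01)=c(04)=15$ and $c(34)=18$. The vertices of type $0$ in $\CA$ form the root lattice $\Lambda$ of type $D_4$, and those of type $4$ form the three nonzero classes of $\Lambda^*/\Lambda$. The coweights $\omega_1,\omega_4,\omega_2,\omega_3$ are the only dominant ones of norms $2,4,6,12$. A step between types $0$ and $4$ is a unit vector. A double step of type $4,3,4$ is zero or any unit vector that does not lead into $\Lambda$. Unit vectors in different classes have inner product $\pm\frac12$.

If three unit vectors have their sum in $\Lambda$, they lie in different classes, and the sum has norm at most $6$. If four of them have their sum in $\Lambda$ but the first two do not, they lie in two classes, two in each, and the sum has norm at most $12$. These bounds are attained by the steps $u,v,v-e_4$ and $u,v,u,v$, where $u=e_1$ and $v=\frac12(1,1,1,1)$. Therefore
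\[ [0|1|0],\qquad[0|4|0],\qquad[0|4|3|4|0],\qquad[0|4|3|4|3|4|0] \]
are positive multiples of $T_{\omega_1},T_{\omega_4},T_{\omega_2},T_{\omega_3}$ plus terms of smaller norm. They generate $\CH$.

In the remaining types we use Lemma \ref{support} in the following form. If $C\in\tCH$ is a chain and $\Sigma$ is the set of endpoints of its paths from $0$ in $\CA$, then $T_\lambda C$ is a positive combination of the $T_{\lambda+\kappa}$, $\kappa\in\Sigma$. If both factors and all terms but one are accessible, so is the remaining term.

\emph{Type $E_6$.} The operators $T_{k\omega_1}$ and $T_{\omega_6}$ are accessible. So is $T_{\omega_2}$, by means of $[0|2|0]$, as $c(02)=21$. The terms of $T_{\omega_1}^2$ belong to $2\omega_1,\omega_3,\omega_6$. This gives $T_{\omega_3}$ and by symmetry $T_{\omega_5}$. Now apply Lemma \ref{newton} to the nodes $1,3,4$.

\emph{Type $E_7$.} Put $\omega=\omega_7$. Lemma \ref{geodesic} with $\kappa=\omega,\ \omega_6-\omega,\ \omega_1-\omega$ gives $T_{a\omega}$, $T_{\omega_6+a\omega}$ and $T_{\omega_1+a\omega}$ for all $a\ge0$. The chain $[0|1|0]$ is accessible since $c(01)=33$, and its set $\Sigma$ consists of $0$ and the roots. The orbits of the stabilizer of $\omega$ on the roots are represented by $\omega_1$, $\omega_2-\omega$, $\omega_6-2\omega$. The orbits of the stabilizer of $\omega_2$ on $W\omega$ are represented by $\omega$, $\omega_3-\omega_2$, $\omega_6-\omega_2$, $\omega_1-\omega_2$. So we obtain successively
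\[\begin{array}{l|l|l}
\text{Product}&\text{New term}&\text{Other terms}\\\hline
T_\omega[0|1|0]&\omega_2&\omega_1+\omega,\ \omega\\
T_{2\omega}[0|1|0]&\omega_2+\omega&\omega_1+2\omega,\ 2\omega,\ \omega_6\\
T_{\omega_2}[0|7]&\omega_3&\omega_2+\omega,\ \omega_6,\ \omega_1
\end{array}\]
Now apply Lemma \ref{newton} to the nodes $7,6,5,4$.

\emph{Type $E_8$.} Put $\omega=\omega_8$. Lemma \ref{geodesic} with $\kappa=\omega,\ \omega_7-\omega,\ \omega_1-\omega$ gives $T_{a\omega}$, $T_{\omega_7+a\omega}$ and $T_{\omega_1+a\omega}$ for all $a\ge0$. The nonzero dominant coweights of norm at most $12$ are
\[ \omega,\ \omega_1,\ \omega_7,\ 2\omega,\ \omega_2,\ \omega_1+\omega,\ \omega_6,\qquad\text{of norms }2,4,6,8,8,10,12. \]
The chains $[0|8|0]$ and $[0|1|0]$ are accessible since $c(08)=57$ and $c(01)=78$. Their sets $\Sigma$ consist of the lattice vectors of norm at most $2$ and at most $4$. Up to the stabilizer of $\omega$, the vectors of norm $4$ having inner product $2$ and $1$ with $\omega$ are $\omega_1$ and $\omega_2-\omega$. Up to the stabilizer of $\omega_7$, the roots having inner product $3$ and $2$ with $\omega_7$ are $\omega$ and $\omega_6-\omega_7$. For $\omega_2$ in place of $\omega_7$ they are $\omega$ and $\omega_3-\omega_2$. So we obtain successively
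\[\begin{array}{l|l|l}
\text{Product}&\text{New term}&\text{Other terms}\\\hline
T_\omega[0|1|0]&\omega_2&\omega_1+\omega,\ 2\omega,\ \text{norm}\le6\\
T_{\omega_7}[0|8|0]&\omega_6&\omega_7+\omega,\ \text{norm}\le10\\
T_{2\omega}[0|1|0]&\omega_2+\omega&\omega_1+2\omega,\ 3\omega,\ \omega_7+\omega,\ \text{norm}\le12\\
T_{\omega_2}[0|8|0]&\omega_3&\omega_2+\omega,\ \text{norm}\le12
\end{array}\]
Now apply Lemma \ref{newton} to the nodes $8,7,6,5,4$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $d$ be one less than the value in the table, with $d=82$ in type $E_8$. Join two types $i,j$ if $c(\{i,j\})\le d$, and let $\Gamma$ be the connected component of $0$ in this graph. By Proposition \ref{chains}, $\tCE_d$ is spanned by chains from $0$ to a special type with $c(R_{j-1}\cup R_j)\le d$. As $c(R)$ grows with $R$, the sets $R_{j-1}\cup R_j$ are cliques of $\Gamma$. For $i<j$ we have
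\begin{equation}\label{edges}
 N_{\{i,j\}}=\binom{j-i}2+\begin{cases}
 i(i-1)+(n-j)^2&\text{in type }B_n,\ i\ne1,\\
 i^2+(n-j)^2&\text{in type }C_n,\\
 i(i-1)+(n-j)(n-j-1)&\text{in type }D_n,\ i\ne1,\ j\ne n-1.
 \end{cases}
\end{equation}
The omitted cases follow by symmetry.

\emph{Type $D_n$, $n\ge8$.} Here $d<\binom n2$. The right hand side of \eqref{edges} is convex on the square $0\le i\le n/2\le j\le n$. Its values at the corners are $\binom n2$, $3n(n-2)/8$ and $n(n-2)/2$. So it is at most $\binom n2=N/2$ on the square, and no such pair is an edge. Consequently $\Gamma$ contains neither $n-1$ nor $n$. All elements of $\CE_d$ are then invariant under the graph automorphism of $\GG$ that exchanges these two types. The element $T_{4\omega_n}\in\CH$ is not.

\emph{All other types.} We show that $\tCE_d$ lies in an algebra with fewer than $n$ generators. This suffices because $\CH$ has transcendence degree $n$. Every edge of $\Gamma$ is $\Omega$-conjugate to an edge $\{0,j\}$ with $j$ in the following set $J$, except for the edge $\{n-1,n\}$ in types $B_4$ and $B_5$.
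\[\def\arraystretch{1.1}\begin{array}{l|l@{\qquad\qquad}l|l}
\text{Type}&J&\text{Type}&J\\\hline
A_n&\{1,\dots,n\}\setminus\{\lfloor(n+1)/2\rfloor\}&D_4&\{1,3,4\}\\
B_3&\{1\}&D_5,D_6,D_7&\{1,2,n-1,n\}\\
B_4&\{1,4\}&E_6&\{1,2,6\}\\
B_5&\{1,2,5\}&E_7&\{1,2,6,7\}\\
B_n,\ n\ge6&\{1,2\}&E_8&\{1,8\}\\
C_n,\ n\ge3&\{1,n\}&F_4&\{1,4\}\\
C_2&\emptyset&G_2&\emptyset
\end{array}\]
In type $A_n$ this follows from $c(\{0,j\})=j(n+1-j)$, and in the other classical types from \eqref{edges}. By convexity in $j$ only extreme values have to be tested in the infinite families. In type $B_n$ the pairs $\{0,3\}$, $\{0,n-1\}$, $\{0,n\}$, $\{2,3\}$, $\{2,n\}$ have
\[ c=6n-12,\quad \tfrac12(n-1)(n+4),\quad \tfrac12n(n+1),\quad 6n-11,\quad \tfrac12(n^2+5n-10). \]
In type $C_n$ the pairs $\{0,2\}$, $\{1,2\}$ have $c=4n-5$ and the pairs $\{0,n-1\}$, $\{1,n\}$ have $c=\frac12(n-1)(n+4)\ge4n-5$. In the exceptional types, the subdiagrams of rank at most $n-1$ with at least $N-d$ positive roots are $D_5,A_5$ for $E_6$; $E_6,D_6,A_6,D_5A_1$ for $E_7$; $E_7,D_7$ for $E_8$; $B_3,C_3$ for $F_4$; and there are none for $G_2$.

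No triangle $R$ of $\Gamma$ has $c(R)\le d$. In the exceptional types this is contained in the list just given. In type $A_n$ every triangle has $c(R)\ge2n-1$, and in type $C_n$ the graph has no triangle. In types $B_n$ and $D_n$ the only candidates up to symmetry are $012$ and $01n$. They have $c=4n-4$ and $c=n^2-\binom{n-1}2$ in type $B_n$, and $c=4n-6$ and $c=n(n-1)-\binom{n-1}2$ in type $D_n$. All these values exceed $d$.

Now $[R|R]=1$ and $[i|ij|j]=[i|j]$, while $[i|ij|i]$ is a scalar. So $\tCE_d$ is spanned by the chains of walks in $\Gamma$. We cut the walks at the special types and translate the pieces by $\Omega$. Then $\tCE_d$ is generated by the walks from $0$ to a special type that have no special type in between.

Outside types $B_4$ and $B_5$ these walks are of the form $[0|j]=T_{\omega_j}$ or $[0|j|k]$, with $j\in J$. Each $[0|j|k]$ is a combination of $1$ and the $T_{\omega_i}$, $i\in J$. In types $B_n$ and $D_n$ it is $[0|2|0]$ or $[0|2|1]$ and involves only $1,T_{\omega_1},T_{\omega_2}$. In types $C_n$ and $E_6$ it is $[0|1|0]$ and $[0|2|0]$ respectively, and involves only $1$ and $T_{\omega_j}$. In types $E_7$, $E_8$, $F_4$ both steps have length at most $1$, and the $\omega_i$, $i\in J$, are all the nonzero dominant coweights of norm at most $4$. Since $|J|<n$, these types are done.

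In types $B_4$ and $B_5$ a walk may also visit $n-1$. By Lemma \ref{support}, both $[0|n|n-1|n]$ and $[0|1|n]$ are positive combinations of $D(0,v)=[0|n]$ and $D(0,v+e_1)$, where $v=\frac12(1,\dots,1)$. So $[0|n|n-1|n]$ is a combination of $[0|n]$ and $[0|1|n]$, and the visits to $n-1$ can be removed one at a time. Hence $\tCE_d$ lies in the algebra generated by $T_{\omega_1}$, $[0|n|0]$, $[0|n|1]$ and, if $n=5$, by $T_{\omega_2}$. These are $n-1$ generators.
\end{proof}

\section{Cost comparison}\label{comparison}
The following table lists, for three methods, the exponent of $q$ in the number of cosets that must be identified to obtain the full local Hecke algebra. For $\Sp_{2n}$ the exponents are $n(n+1)$, $\max_j j(4n-3j+1)/2$ and $4n-5$. A dash means that the method does not give the full algebra.
\[\def\arraystretch{1.2}\begin{array}{l|ccccccccc}
&\Sp_4&\Sp_6&\Sp_8&\Sp_{10}&\Sp_{12}&\Sp_{20}&G_2&F_4&E_8\\\hline
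\text{Standard generators}&6&12&20&30&42&110&10&42&270\\
\text{Eichler elements}&3&7&12&18&26&70&-&-&-\\
\text{Theorem \ref{main}}&3&7&11&15&19&35&5&18&\le84
\end{array}\]

The lower bound in Theorem \ref{main} applies to methods that list the cosets of Hecke operators between parahoric levels and then add and multiply the resulting matrices. It does not bound the running time of arbitrary algorithms, because a turn acts inside the link of one vertex and can sometimes be applied without listing its cosets. In type $C_n$, for example, the turns are spanned by the identity, the sum over $\mathbb{P}^{2n-1}(\MF_q)$ and the sum over the hyperplane perpendicular to a point. Up to a permutation of the points, the last operator is a convolution on the cyclic group $\MF_{q^{2n}}^\times/\MF_q^\times$. Lemma \ref{geodesic} can then be carried out with the class identifications made for the single operator $[0|1]$ and fast Fourier transforms. We have not implemented either method.

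\end{document}
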